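# Landau Singularities at All Loop Orders and Affine Lines in Cluster Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a solution of the Landau equations of a massless planar graph is a flat connection with a spectral parameter. If the solution exerts a force on the external kinematics, then parallel transport traces out an affine line in the cluster variety of $\mathrm{Gr}(4,n)$. Such lines are rare. For every $n$, the resulting singularities of all planar graphs, at all loop orders, lie in one proper subvariety. For $n=6$ and $n=7$ they are precisely the cluster variables. For $n=8$ they are confined to finitely many cluster variables and discriminants of infinite mutation sequences.

## 1. Introduction

The kinematics of $n$ massless particles in a planar theory is a polygon in $\mathbb P^3$. Its vertices are the momentum twistors $z_1,\dots,z_n$, and its sides are the external lines $M_i=z_iz_{i+1}$. Golden, Goncharov, Spradlin, Vergu and Volovich [16] observed that amplitudes in planar $\mathcal N=4$ super Yang–Mills theory are singular where cluster variables of $\mathrm{Gr}(4,n)$ vanish. The hexagon and heptagon bootstrap [7] assumes that this persists at every loop order. For $n\ge 8$ there are infinitely many cluster variables, and square roots appear as well. Finite alphabets have been proposed using tropical geometry [1, 13, 19].

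One would like to derive this picture from the Landau equations. Prlina, Spradlin and Stanojevic [23] proposed reducing all planar graphs to one graph by $Y$–$\Delta$ moves, and they analyzed that graph for $n=6$. Lippstreu, Spradlin, Yelleshpur Srikant and Volovich [22] then showed that the reduction fails on certain branches of solutions. On those branches they found singularities for $n=7$ that are not cluster variables. Hollering, Mazzucchelli, Parisi and Sturmfels [20] recast Landau analysis as incidence geometry of lines. They proved that leading Landau discriminants of trees factor into cluster variables in a rational kinematic regime. They ask about general planar graphs, positive-dimensional fibers, repeated external lines and cluster adjacency [20, Section 13].

This paper treats all planar graphs at once. Fix $n\ge6$ and read indices modulo $n$. Let $U_n$ be the set of complex $4\times n$ matrices $z$ whose frozen minors $\langle i\;i{+}1\;i{+}2\;i{+}3\rangle$ are nonzero. The term *cluster variable* always means a mutable one.

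A solution of the Landau equations exerts a force on the external data, which is a covector $W$ on $U_n$. The *planar Landau locus* $\mathcal L_n\subset U_n$ consists of the points where some planar graph has a solution with $W\neq0$. We also include limits of solutions from off-shell kinematics (Definition 3.1). There is no restriction on the number of loops or on the dimension of the fibers.

**Theorem 1.1.** *The locus $\mathcal L_n$ lies in a proper closed subvariety $\Sigma_n\subset U_n$, defined by the single matrix equation (6).*

1. *Through each point of $\Sigma_n$ passes a nonconstant polynomial curve in the cone over $\mathrm{Gr}(4,n)$ along which all frozen minors are constant.*
2. *For $n=6$ and $n=7$, both $\Sigma_n$ and the closure of $\mathcal L_n$ equal the union of the zero sets of the $9$, respectively $42$, cluster variables.*
3. *For $n=8$, the variety $\Sigma_8$ lies in the union of the zero sets of finitely many cluster variables and finitely many Kronecker discriminants.*

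Kronecker discriminants are the radicands attached to double arrows in a quiver; see Section 6. The four-mass box is an example.

Theorem 1.1 governs the factorization of *planar Landau discriminants*, which are defined in Section 2. These include the discriminants and resultants of [20] that come from smooth points of the on-shell scheme.

**Corollary 1.2.** *Restrict a planar Landau discriminant in $n$ lines to polygons. If it vanishes identically there, take a leading coefficient in the off-shell parameters instead. The result is a product of frozen minors and of factors from a finite list that depends only on $n$. For $n=6,7$ this is the list of cluster variables. For $n=8$ it consists of cluster variables and factors of Kronecker discriminants.*

These are theorems about the Landau equations. We do not prove that the integrated amplitudes have no further singularities. Solutions with $W=0$ can produce singularities of individual integrals, and we do not show that these cancel. The hypothesis $W\ne0$ cannot be dropped, since the non-cluster singularities of [22] come from solutions with $W=0$.

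Some of our tools have precedents. The flat connection is a classical counterpart of the argument for Yangian symmetry of fishnet graphs [9]. Affine lines are central to the geometry of cluster varieties in [18, 21], and it is a standard principle that a logarithmic volume form prevents them from covering a variety. Our degree counts resemble arguments for friezes [2].

The paper is organized as follows. Section 2 constructs the flat connection, and Section 3 passes to polygons. Section 4 produces the affine lines and proves finiteness. Section 5 treats $n=6,7$ and derives a form of cluster adjacency. Section 6 treats $n=8$, and Section 7 lists open problems.

## 2. From Landau Equations to Flat Connections

Points of $\mathbb P^3$ are column vectors and planes are row vectors. Thus a point $z$ and a plane $w$ give a matrix $zw$ of rank one. For a line $L$, viewed as a subspace of $\mathbb C^4$, we set
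$$\mathfrak n(L)=\{J\in\mathbb C^{4\times4}: J(\mathbb C^4)\subseteq L,\ J(L)=0\}.$$
The product of any two matrices in $\mathfrak n(L)$ is zero. This space is the cotangent space of $\mathrm{Gr}(2,4)$ at $L$, where $J$ takes the value $\mathrm{tr}(JB)$ on the tangent vector induced by $B\in\mathfrak{gl}_4$. If $z,y$ span $L$ and $J=zp+yq$, then this covector is $p(dz)+q(dy)$.

A pair $(J,J')$ is conormal to the $\mathrm{GL}_4$-orbit of $(L,L')$ if and only if $\mathrm{tr}((J+J')B)=0$ for all $B$. Hence the conormal space of that orbit is
$$\{(J,-J): J\in\mathfrak n(L)\cap\mathfrak n(L')\}.\tag{1}$$

As in [20], we work with the dual of a Feynman graph. A *planar Landau diagram* is a simple graph $G$ embedded in a disk that meets the boundary circle exactly in $n$ vertices, labeled $1,\dots,n$ clockwise. The other $\ell$ vertices are *internal*. Boundary vertices may have any degree.

**Definition 2.1.** A *stress* on $G$ consists of a line $L_v$ for each vertex and matrices $J_{vw}=-J_{wv}\in\mathfrak n(L_v)\cap\mathfrak n(L_w)$ for each edge, such that
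$$\sum_wJ_{vw}=0\qquad\text{at every internal vertex }v.\tag{2}$$
At a boundary vertex $i$ we write $M_i=L_i$, and we call $J_i=\sum_wJ_{iw}$ the *force* on $M_i$. The stress is *effective* if some $J_i$ is nonzero.

Stresses are the solutions of the Landau equations. If $L_v$ and $L_w$ are skew, then (1) is zero. If they meet in a point, then $(J_{vw},J_{wv})=\alpha_{vw}\,d\langle L_vL_w\rangle$ for a scalar $\alpha_{vw}$, and (2) is the loop equation. Coinciding lines, which describe soft particles, are also allowed.

In dual coordinates $y_v$, the sum $\sum_wJ_{vw}$ corresponds to $\sum_w\alpha_{vw}(y_v-y_w)$. If this vanishes at all vertices, then pairing with $\bar y_v$ and summing gives $\sum\alpha_{vw}\|y_v-y_w\|^2=0$. So every nonzero stress with multipliers $\alpha_{vw}\ge0$ is effective.

Let $V_G\subset\mathrm{Gr}(2,4)^{\ell+n}$ be the scheme cut out by $\langle L_vL_w\rangle$ for the edges of $G$. The *Landau map* $\psi$ projects $V_G$ to the external lines. Suppose that $d\psi$ is not surjective on the Zariski tangent space at some point. Then a nonzero covector on $\mathrm{Gr}(2,4)^n$ is a linear combination of the $d\langle L_vL_w\rangle$, and this is an effective stress.

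A *planar Landau discriminant* is the equation of an irreducible hypersurface in $\mathrm{Gr}(2,4)^n$ whose general point carries an effective stress on some fixed planar diagram. Every hypersurface of critical values of $\psi$ on the smooth locus of $V_G$ is of this kind. This covers collisions of leading singularities, super-leading resultants and singular fibers of positive dimension.

**Example 2.2 (Box).** Join one internal vertex to four boundary vertices. Then $\psi$ is generically two-to-one, and $V_G$ is smooth at a general ramification point. So the Gram determinant $\det(\langle M_iM_j\rangle)$ of the four lines is a planar Landau discriminant.

**Example 2.3 (Triangle).** Suppose that three mutually adjacent internal lines pass through a point $p$ and lie in a plane $\pi$. Placing $p\pi$ on the three cyclically oriented edges gives a stress that is not effective. This stress underlies the mixed discriminant of [20, Theorem 4.4] and the non-cluster singularities of [22].

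**Lemma 2.4.** *Let $H$ be the hypersurface of a planar Landau discriminant. At a general point of $H$, every conormal vector is the force $(J_1,\dots,J_n)$ of a stress.*

*Proof.* Choose a smooth irreducible family of effective stresses that dominates $H$ and on which $\dim(L_v\cap L_w)$ is constant for each edge. Along this family, each pair $(L_v,L_w)$ stays in one orbit. By (1), the covector $(J_{vw},J_{wv})$ annihilates its variation. Summing over the edges and using (2), we see that $(J_1,\dots,J_n)$ annihilates the variation of the external lines. By generic smoothness it spans the conormal line of $H$. Finally, stresses can be rescaled. ∎

**Theorem 2.5.** *The forces of any stress on a planar Landau diagram satisfy*
$$(1+uJ_1)(1+uJ_2)\cdots(1+uJ_n)=1\qquad\text{for all }u\in\mathbb C.\tag{3}$$

*Proof.* Consider paths in the open disk that avoid the vertices and are transverse to the edges. Whenever a path crosses an edge $vw$, counterclockwise as seen from $v$, record the factor $1+uJ_{vw}$. The opposite crossing gives $1+uJ_{wv}$, which is the inverse matrix. Hence the ordered product of the factors is a homotopy invariant of paths in the disk punctured at the internal vertices.

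Products in $\mathfrak n(L_v)$ vanish. So a small circle around an internal vertex $v$ gives $1+u\sum_wJ_{vw}=1$. Therefore every closed path gives $1$. Now take a clockwise loop just inside the boundary circle. The edges at vertex $i$ together contribute $1+uJ_i$, and (3) follows. ∎

The graph no longer appears in (3). Our bounds on $\mathcal L_n$ use only this identity.

## 3. Polygons as Limits

We parametrize external lines near a polygon by
$$M_i(z,\delta)=\mathrm{span}(z_i,y_i),\qquad y_i=z_{i+1}+\delta_iz_{i-1}.$$
Then $\langle M_iM_{i+1}\rangle=-\delta_i\langle i{-}1\;i\;i{+}1\;i{+}2\rangle$. Thus $\delta_i$ measures how far an external momentum is off shell. Let $\zeta_i$ be the plane through $z_{i-1},z_i,z_{i+1}$, scaled so that $\zeta_i(z_{i-2})=1$.

Write $J_i=z_ip_i+y_iq_i$, where $p_i$ and $q_i$ vanish on $M_i$. The force pulls back to the covector $\sum_iW_i(dz_i)+\sum_i\beta_i\,d\delta_i$, where
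$$W_i=p_i+q_{i-1}+\delta_{i+1}q_{i+1},\qquad\beta_i=q_i(z_{i-1}).\tag{4}$$
At $\delta=0$ this pullback is injective. Indeed, if $W$ and $\beta$ are zero, then $q_{i-1}=-p_i$ vanishes on the basis $z_{i-2},\dots,z_{i+1}$. So the parametrization is a submersion near $\delta=0$.

**Definition 3.1.** A nonzero $W=(W_1,\dots,W_n)$ is a *Landau covector* at $z\in U_n$ if there are points $(z^{(k)},\delta^{(k)})\to(z,0)$ and planar stresses with external lines $M_i(z^{(k)},\delta^{(k)})$ such that
$$W^{(k)}\to W\qquad\text{and}\qquad\delta_i^{(k)}\beta_i^{(k)}\to0\ \text{ for all }i.\tag{5}$$
The diagram may depend on $k$. We write $\mathcal L_n$ for the set of points that have a Landau covector.

Condition (5) is convergence in the logarithmic cotangent bundle. A constant sequence with $\delta=0$ is an ordinary solution of the Landau equations with $W\neq0$. The next result explains why we also allow limits.

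Given a planar Landau discriminant $\Delta$, expand $\Delta(M(z,\delta))=\sum_a\Delta_a(z)\delta^a$. We call a nonzero $\Delta_a$ a *leading coefficient* if $a$ is the unique minimizer of $\omega\cdot a$ on the support, for some $\omega\in\mathbb Z_{>0}^n$. If the restriction $\Delta_0$ is nonzero, then it is the only leading coefficient.

**Proposition 3.2.** *The zero set in $U_n$ of a leading coefficient lies in the closure of $\mathcal L_n$.*

*Proof.* Substitute $\delta_i=\gamma_is^{\omega_i}$ with $\gamma\in(\mathbb C^*)^n$, and divide $\Delta$ by $\delta^a$. This gives $\Delta_a(z)+O(s)$. Near a general point of a component of $\{\Delta_a=0\}$, choose coordinates $(t,t')$ on $U_n$ in which that component is $\{t=0\}$.

By Puiseux's theorem with parameters, near a general $(t',\gamma)$ the equation $\Delta=0$ has a holomorphic branch $t=f(t',\gamma,\sigma)$. Here $s=\sigma^N$ for some $N$, and $f$ vanishes at $\sigma=0$. For fixed small $\sigma\ne0$, this branch is a hypersurface in $(z,\delta)$-space with conormal vector
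$$dt-d_{t'}f-\sum_i\gamma_i\frac{\partial f}{\partial\gamma_i}\frac{d\delta_i}{\delta_i}.$$
Since our parametrization is a submersion, Lemma 2.4 shows that this covector comes from a stress at general points of the branch. Letting $\sigma\to0$, we obtain (5) with $W=dt$. ∎

We now define the variety in Theorem 1.1. Let $\Sigma_n$ be the set of $z\in U_n$ for which there are row vectors $W_i$ and scalars $c_i$, not all zero, such that $W_i(z_i)=0$ and
$$g_1(u)\,g_2(u)\cdots g_n(u)=1,\qquad\text{where}\quad g_i(u)=1+z_i\,(uW_i+u^2c_i\zeta_i).\tag{6}$$
The solutions are invariant under $(W,c)\mapsto(\lambda W,\lambda^2c)$. Weighted projective space is complete, so $\Sigma_n$ is Zariski closed in $U_n$.

**Theorem 3.3.** *We have $\mathcal L_n\subseteq\Sigma_n$. For $n\le7$, every Landau covector $W$ extends to a solution $(W,c)$ of (6).*

*Proof.* We work along a sequence as in Definition 3.1 and suppress the index $k$. Since $q_i$ vanishes on $M_i$, we have
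$$q_i(z_{i-1})=\beta_i,\qquad q_i(z_i)=0,\qquad q_i(z_{i+1})=-\delta_i\beta_i=o(1).$$
Evaluating $W_{i+1}$ at $y_{i+1}$ by means of (4) gives
$$q_i(z_{i+2})=W_{i+1}(y_{i+1})-\delta_{i+2}\,q_{i+2}(y_{i+1}).$$
The vectors $z_{i-1},\dots,z_{i+2}$ converge to a basis. With $\rho=\max_i\|\delta_iq_i\|$, we conclude that $q_i=\beta_i\zeta_{i+1}+O(1+\rho)$. Multiplying by $\delta_i$ gives $\rho\le o(1)(1+\rho)$, so $\rho\to0$. Therefore
$$q_{i-1}=\beta_{i-1}\zeta_i+O(1),\qquad p_i+q_{i-1}=W_i+o(1).\tag{7}$$

Factor $1+uJ_i=(1+uz_ip_i)(1+uy_iq_i)$ and regroup (3) cyclically. We get $h_1\cdots h_n=1$, where
$$\begin{aligned}h_i&=(1+uy_{i-1}q_{i-1})(1+uz_ip_i)\\&=1+u\,(y_{i-1}q_{i-1}+z_ip_i)-u^2\,\delta_{i-1}\beta_{i-1}\,y_{i-1}p_i.\end{aligned}$$
By (7) and $\rho\to0$, the coefficient of $u$ is $z_iW_i+o(1)$. By (5) and (7), we have $y_{i-1}p_i=-\beta_{i-1}z_i\zeta_i+O(1)$. So the coefficient of $u^2$ is $c_iz_i\zeta_i+o(1)$, with $c_i=\delta_{i-1}\beta_{i-1}^2$. Moreover $W_i(z_i)=\delta_{i+1}\beta_{i+1}-\delta_{i-1}\beta_{i-1}\to0$.

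If $c$ is bounded along a subsequence, then a further subsequence converges to a solution of (6) with the given $W$. Otherwise we replace $u$ by $u/\sqrt{\max_i|c_i|}$. A subsequence then converges to a solution with $W=0$ and $c\ne0$. In both cases $z\in\Sigma_n$.

In the second case, the coefficient of $u^2$ in (6) gives $\sum_ic_iz_i\zeta_i=0$. Applying this matrix to $z_j$ yields a linear relation among the $n-3$ consecutive vectors $z_{j+2},\dots,z_{j+n-2}$, in which $z_{j+2}$ has coefficient $c_{j+2}$. For $n\le7$ these vectors are independent. Then $c=0$, so the second case does not occur. ∎

**Corollary 3.4.** *Pull back the Landau map of any planar diagram to $U_n$. Its differential is surjective on the Zariski tangent space at every point over $U_n\setminus\Sigma_n$.*

*Proof.* A failure of surjectivity is a stress with $\delta=0$ and $W\neq0$. ∎

## 4. Affine Lines

Let $X_n=U_n/\mathrm{SL}_4$. This is the smooth open subset of the cone over $\mathrm{Gr}(4,n)$ where the frozen minors are nonzero. An *affine line* in $X_n$ is a nonconstant morphism $\mathbb C\to X_n$.

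Fix a nonzero solution of (6), and put $w_i=uW_i+u^2c_i\zeta_i$. We transport the twistors by
$$z_i(u)=g_1(u)\cdots g_{i-1}(u)\,z_i.$$
Equation (6) ensures that $z_{i+n}(u)=z_i(u)$.

**Theorem 4.1.** *The curve $z(u)$ defines an affine line in $X_n$ through $z$, along which the frozen minors are constant. The Plücker coordinates*
$$A_i=\langle i\;i{+}1\;i{+}2\;i{+}4\rangle,\quad B_i=\langle i\;i{+}1\;i{+}3\;i{+}4\rangle,\quad C_i=\langle i\;i{+}2\;i{+}3\;i{+}4\rangle$$
*have degrees at most $1$, $2$ and $1$ in $u$.*

*Proof.* The matrix $g_j$ has determinant one, fixes $z_j$, and changes any vector by a multiple of $z_j$. For an interval $I=[a,b]$, write $z_I=z_a\wedge\dots\wedge z_b$. Then $z_I(u)=g_1\cdots g_j\,z_I$ for every $j$ with $a-1\le j\le b$. In particular, the frozen minors are constant.

Suppose that $I$ ends at $i-1$, that an interval $I'$ starts at $i+1$, and that $|I|+|I'|=4$. The minor indexed by $I\cup I'$ then equals $z_I\wedge g_iz_{I'}$. This gives
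$$\begin{aligned}
A_{i-3}(u)-A_{i-3}(0)&=w_i(z_{i+1})\,\langle i{-}3\;i{-}2\;i{-}1\;i\rangle,\\
C_{i-1}(u)-C_{i-1}(0)&=-w_i(z_{i-1})\,\langle i\;i{+}1\;i{+}2\;i{+}3\rangle,\\
B_{i-2}(u)-B_{i-2}(0)&=w_i(z_{i+1})\,\langle i{-}2\;i{-}1\;i\;i{+}2\rangle-w_i(z_{i+2})\,\langle i{-}2\;i{-}1\;i\;i{+}1\rangle.
\end{aligned}\tag{8}$$
The degree bounds follow because $\zeta_i(z_{i\pm1})=0$. Together with $w_i(z_i)=0$, the formulas (8) recover $w_i$ from the Plücker coordinates. Some $w_i$ is nonzero, so the curve is not constant. ∎

**Example 4.2 ($\ell=0$).** Suppose that $M_1$ and $M_4$ meet in a point $p$ and span a plane $\pi$. A single edge carries a stress with $J_1=-J_4=p\pi$. The affine line moves $z_3$ to $z_3+u\,\pi(z_3)\,p$ and fixes the other twistors. These lines sweep out the hypersurface $\langle1245\rangle=0$.

The coordinate ring of $\mathrm{Gr}(4,n)$ is a cluster algebra [24]. We use this to show that our affine lines miss a general point.

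**Theorem 4.3.** *The variety $\Sigma_n$ is a proper subvariety of $U_n$.*

*Proof.* Let $\Omega=\bigwedge_kd\log x_k$, where $x_k$ runs over a cluster and the frozen minors. A mutation changes $\Omega$ only by a sign. Hence $\Omega$ is a volume form on every cluster torus. Cluster variables are pairwise non-associate irreducible elements [15], and the coordinate ring is factorial. So one cluster torus and its neighbors cover $X_n$ up to codimension two. Thus $\Omega$ is regular and nowhere zero on $X_n$.

Suppose that $\Sigma_n=U_n$. Then some smooth irreducible affine variety $Z$ of nonzero solutions of (6) dominates $U_n$. Theorem 4.1 gives a dominant morphism $F:\mathbb C\times Z\to X_n$. Each $F^*x_k$ is a nonzero polynomial in $u$. After shrinking $Z$, its leading coefficient is a unit. Then, as $u\to\infty$, the form $d\log F^*x_k$ has $du$-component $O(1/u)$ and bounded components along $Z$.

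It follows that the contraction of $F^*\Omega$ with $\partial/\partial u$ is $O(1/u)$. This contraction is polynomial in $u$, so it is zero. At a general point $dF$ is surjective, and we conclude that $\partial F/\partial u=0$. This contradicts Theorem 4.1. ∎

We have proved Theorem 1.1 except for parts 2 and 3. By Proposition 3.2 and Theorem 3.3, the finite list in Corollary 1.2 is given by the components of $\Sigma_n$ of codimension one. The rest of that corollary follows from parts 2 and 3.

## 5. Hexagons and Heptagons

In this section and the next, $\varphi$ is a homomorphism from a skew-symmetric cluster algebra of geometric type to $\mathbb C[u]$ that sends the frozen variables to constants. The frozen variables are not inverted. An element is called *constant* if its image is constant, and $\deg x$ means $\deg\varphi(x)$.

Consider a seed whose mutable quiver is acyclic, with vertices $1,\dots,r$ numbered so that arrows increase. Mutating at $1,\dots,r$ in this order reproduces the quiver. Iterating this forwards and backwards yields the *belt* of cluster variables $x_{j,t}$, for $t\in\mathbb Z$. They satisfy
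$$x_{j,t}\,x_{j,t+1}=P+P'\prod_{j\to k}x_{k,t}\prod_{k\to j}x_{k,t+1},\tag{9}$$
where $P$ and $P'$ are monomials in the frozen variables that depend on $j$ and $t$.

**Proposition 5.1.** *If the cluster algebra has finite type, then some cluster consists of constant variables.*

*Proof.* Choose a seed with the largest number of constant variables, and freeze these. Suppose that mutable variables remain. They define a cluster algebra of finite type in which every cluster variable has positive degree. By [14], it has a seed whose quiver is a union of Dynkin quivers. The belt of that seed is periodic, since there are only finitely many seeds.

Let $d_j>0$ be the sum of $\deg x_{j,t}$ over one period. Taking degrees in (9) gives $2d_j\le\sum_{k\sim j}d_k$, where $k$ runs over the neighbors of $j$. So the Cartan matrix $C$ satisfies $d^{T}Cd\le0$. This is impossible because $C$ is positive definite. ∎

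*Proof of Theorem 1.1, part 2.* The cluster algebras of $\mathrm{Gr}(4,6)$ and $\mathrm{Gr}(4,7)$ have types $A_3$ and $E_6$ [24]. Let $z\in\Sigma_n$. By Proposition 5.1, some cluster is constant along the affine line through $z$. If all of these constants were nonzero, then the line would be constant by the Laurent phenomenon. Hence a cluster variable vanishes on the line, and in particular at $z$.

It remains to show that the zero set of each cluster variable lies in the closure of $\mathcal L_n$. The cluster variables are the non-frozen Plücker coordinates and, for $n=7$, the cyclic shifts of $\langle1(23)(45)(67)\rangle$ and $\langle1(27)(34)(56)\rangle$; see [16, 24]. Here
$$\langle a(bc)(de)(fg)\rangle=\langle abde\rangle\langle acfg\rangle-\langle abfg\rangle\langle acde\rangle.$$

We use the following device. Let $L$ be an internal line that passes through $z_i$ and does not lie in $\zeta_i$. The planes $L+M_{i-1}$ and $L+M_i$ are distinct, so they span the pencil of planes through $L$. Hence any term $z_iw\in\mathfrak n(L)$ in (2) can be balanced by two edges from $L$ to $M_{i-1}$ and $M_i$. These edges contribute $w$ to $W_i$.

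*Plücker coordinates.* Take a general zero of $\langle ijkl\rangle$, where $i<j<k<l$. The four points span a plane $\pi$ and satisfy a relation $a_iz_i+a_jz_j+a_kz_k+a_lz_l=0$. Join $L=z_iz_j$ to $L'=z_kz_l$ by an edge with
$$J_{LL'}=(a_iz_i+a_jz_j)\,\pi,\qquad J_{L'L}=(a_kz_k+a_lz_l)\,\pi.$$
If $j=i+1$, we take $L$ to be the boundary vertex $i$. Otherwise $L$ lies in neither $\zeta_i$ nor $\zeta_j$, since no other Plücker coordinate vanishes. We then balance $L$ by edges to $M_{i-1},M_i,M_{j-1},M_j$. We treat $L'$ in the same way. The resulting diagram is planar, and $W_s=a_s\pi$ for $s\in\{i,j,k,l\}$. So $W\neq0$.

*The first quadric.* At a general zero of $\langle1(23)(45)(67)\rangle$, the planes $\pi_s$ spanned by $z_1$ and $M_s$, for $s=2,4,6$, satisfy a relation $\sum b_s\pi_s=0$ with all $b_s\neq0$. They share a line $L$, spanned by $z_1$ and a point $r$. This line does not lie in $\zeta_1$, because $\pi_2\cap\zeta_1=M_1$ and $\pi_6\cap\zeta_1=M_7$. It meets $M_s$ in a point $r+t_sz_1$. Put $b_s(r+t_sz_1)\pi_s$ on the edge from $L$ to $M_s$. These three matrices add up to a matrix $z_1w$, which we balance by edges to $M_7$ and $M_1$. The resulting stress has $(W_4,W_5)\ne0$.

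*The second quadric.* The box discriminant of $M_7,M_1,M_3,M_5$ restricts to $\langle1(27)(34)(56)\rangle^2$; see [20, Example 12.1]. Now apply Example 2.2 and Proposition 3.2. ∎

Thus every hypersurface in the closure of $\mathcal L_6$ or $\mathcal L_7$ already appears with at most two loops.

Proposition 5.1 also restricts which singularities can occur jointly. Two cluster variables are *compatible* if they lie in a common cluster.

**Corollary 5.2 (Adjacency).** *Let $n\in\{6,7\}$, and suppose that the cluster variables vanishing at $z$ are pairwise incompatible. Then the Landau covectors at $z$ lie on finitely many lines through the origin.*

*Proof.* By Theorem 3.3, a Landau covector $W$ extends to a solution of (6). Some cluster is constant on its affine line. Exactly one variable $x$ of that cluster vanishes at $z$. Let $x'$ be its mutation. Every Plücker coordinate is a polynomial in $x$ and $x'$ whose coefficients are Laurent polynomials in the other variables of the seed [3, Lemma 4.1]. Of all these variables, only $x'$ moves. So $z$ and the cluster determine the velocity of the line up to a scalar. By (8), the velocity determines $W$ linearly. There are only finitely many clusters. ∎

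At a transversal crossing of $\{x=0\}$ and $\{y=0\}$, the function $\log x\,\log y$ is singular in every conormal direction $a\,dx+b\,dy$. Corollary 5.2 shows that Landau covectors cannot fill this plane when $x$ and $y$ are incompatible and no other cluster variable vanishes. This is a counterpart, for the Landau equations, of cluster adjacency [12].

## 6. Octagons

Let $a$ and $b$ be cluster variables that are joined by a double arrow in some seed. Their exchange relations have the form
$$aa'=Pb^2+P',\qquad bb'=Ra^2+R',$$
where $P,P',R,R'$ are monomials in the other variables of the seed. The element $\theta=a'b'-PR\,ab$ satisfies
$$P'R\,a^2-\theta\,ab+PR'\,b^2=-P'R'.\tag{10}$$
We call the nonzero element $K=\theta^2-4PP'RR'$ a *Kronecker discriminant*. Its square root governs the infinite sequence of mutations at $a$ and $b$. Up to a monomial factor, the four-mass box discriminant arises in this way [1, 13].

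Call a quiver *tame* if each connected component is mutation equivalent to an acyclic orientation of a Dynkin or affine Dynkin diagram. We need three known facts.

- **(T1)** Full subquivers of tame quivers are tame. Indeed, they are mutation-acyclic [4] and mutation-finite. A connected acyclic quiver of finite mutation type is Dynkin, affine, or has two vertices [5]. A connected mutation-finite quiver with at least three vertices has no arrow of multiplicity above two [10].
- **(T2)** For an acyclic affine quiver, the belt contains all but finitely many cluster variables [6, 11]. The Coxeter transformation $\Phi$ satisfies $(\Phi^h-1)^2=0$ for some $h\ge1$ [11].
- **(T3)** Every affine mutation class contains a quiver made of a double arrow $a\Rightarrow b$ and at most three tails. Each tail is a path whose first vertex $e$ has arrows $b\to e\to a$ [17].

**Proposition 6.1.** *Suppose that the quiver is tame, that $\varphi$ is not constant, and that $\varphi$ sends no cluster variable and no frozen variable to zero. Then $\varphi(K)=0$ for some Kronecker discriminant $K$.*

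*Proof.* Choose a seed with the largest number of constant variables, and freeze these. By the Laurent phenomenon, some mutable variables remain. Consider one connected component of the remaining quiver. All of its cluster variables have positive degree. By (T1) and Proposition 5.1, it is of affine type.

We first show that its degrees are bounded. Take an acyclic seed with adjacency matrix $N$, and put $E=1-N$. Let $d_t$ be the vector with entries $\deg x_{j,t}$. The monomials in (9) are nonzero constants, so $Ed_t+E^{T}d_{t+1}=0$. This says that $d_{t+1}=\Phi d_t$. By (T2),
$$d_{t+kh}=d_t+k\,(\Phi^h-1)\,d_t\qquad\text{for all }k\in\mathbb Z.$$
All these vectors are positive, so $d_t$ is periodic in $t$. By (T2) again, the degrees of all cluster variables of the component are bounded.

Suppose that the component has at least three vertices. Then the quiver in (T3) has a tail with $p-1\ge1$ vertices. Orient this tail towards its first vertex $e$ by mutations at sinks and sources. Then mutate its vertices in order, starting at $e$. The double arrow and the tail turn into
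$$x_0\to x_1\to\cdots\to x_p,\qquad x_0\to x_p,$$
with $x_0=a$ and $x_p=b$. Each other tail is attached by arrows $x_p\to e'\to x_0$.

Mutation at $x_0$ produces a variable $x_{p+1}$ and the same quiver with all indices raised by one. Mutation at $x_p$ lowers the indices in the same way. We obtain cluster variables $x_j$ for all $j\in\mathbb Z$. Since $p\ge2$, each $x_j$ lies in a seed where its only mutable neighbors are $x_{j-1}\to x_j\to x_{j+1}$. The exchange relation in that seed gives
$$\deg x_j+\deg x_j'\le\max(\deg x_{j-1},\deg x_{j+1}).$$
As $\deg x_j'>0$, this fails when $\deg x_j$ is maximal.

So the component is $a\Rightarrow b$. The degrees along its belt form a positive arithmetic progression indexed by $\mathbb Z$, and hence $\deg a=\deg b$. The monomials $P,P',R,R'$ are nonzero constants. By (10), $\theta$ is constant too. If $\varphi(K)\ne0$, then the left side of (10) is a product of two independent linear forms in $a,b$ with constant coefficients. This product is a nonzero constant, so both forms are constant. Then $a$ and $b$ are constant, which is a contradiction. ∎

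The quiver of $\mathrm{Gr}(4,8)$ is not tame in our sense. The degree bounds of Theorem 4.1 let us pass to a tame subquiver. Besides $A_i,B_i,C_i$, we use
$$B_i'=\langle i{-}1\;i\;i{+}1\;i{+}4\rangle,\qquad D_i=\langle i\;i{+}1\;i{+}4\;i{+}5\rangle.$$
For $n=8$ we have the following three-term Plücker relations. Each $*$ stands for $\pm1$ or a signed frozen minor:
$$\begin{aligned}
A_{i-1}A_i&=*B_i+*B_i',&\qquad B_iB_{i+1}&=*A_iC_{i+1}+*D_i,\\
B_i'B_{i+1}'&=*A_iC_{i+5}+*D_i,&\qquad D_iD_{i+1}&=*B_{i+1}B_{i+5}+*B_{i+1}'B_{i+5}'.
\end{aligned}\tag{11}$$

**Lemma 6.2.** *On each affine line of Theorem 4.1 with $n=8$, one of the variables $A_i,B_i,B_i',C_i,D_i$ is constant.*

*Proof.* Suppose not. Then all $A_i$ and $C_i$ have degree one. By the first relation, $B_i$ and $B_i'$ have degrees in $\{1,2\}$, and at least one of them has degree two. So one of the products $B_iB_{i+1}$ and $B_i'B_{i+1}'$ has degree at least three. The second and third relations now give $\deg D_i\ge3$ for all $i$. In the last relation, the left side has degree at least six and the right side has degree at most four. ∎

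**Lemma 6.3.** *Each of the variables in Lemma 6.2 lies in a seed whose mutable quiver becomes tame when that variable is frozen.*

*Proof.* The nine Plücker coordinates on the left below form a cluster of $\mathrm{Gr}(4,8)$. Its cyclic shifts contain all the variables in question. We number the positions as on the right:
$$\begin{matrix}1235&2356&2456\\1236&1256&2567\\1268&1267&1567\end{matrix}\qquad\qquad\begin{matrix}1&2&3\\4&5&6\\7&8&9\end{matrix}$$
All nine exchange relations are three-term Plücker relations. The mutable quiver is the grid with the four oriented squares
$$1\to2\to5\to4\to1,\qquad3\to2\to5\to6\to3,$$
$$7\to8\to5\to4\to7,\qquad9\to8\to5\to6\to9.$$
Up to symmetry and reversal of all arrows, there are three cases.

- Deleting $5$ leaves an acyclic orientation of an $8$-cycle, which is affine.
- Deleting $2$ and mutating at $7,1,4,8,9,3,6,3$ gives the path $7,4,3,6,9,8,1$ with $5$ attached to $6$.
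- Deleting $1$ and mutating at $3,2,7,4,8,9,6,2,3$ gives the path $7,4,3,2,6,9,8$ with $5$ attached to $2$.

The last two trees are the affine diagram $\widetilde E_7$. ∎

*Proof of Theorem 1.1, part 3.* Let $z\in\Sigma_8$, and suppose that no cluster variable vanishes at $z$. Then none vanishes identically on the affine line through $z$. By Lemmas 6.2 and 6.3, we can freeze one constant variable and obtain a tame quiver. The line is not constant on this smaller cluster algebra, by the Laurent phenomenon. Proposition 6.1 yields a Kronecker discriminant that vanishes at $z$.

Thus $\Sigma_8$ is covered by countably many hypersurfaces of the two stated kinds. An irreducible complex variety is not a countable union of proper subvarieties. So each of the finitely many components of $\Sigma_8$ lies in one of these hypersurfaces. ∎

## 7. Future Directions

1. **From Landau equations to amplitudes.** We conjecture that the singularities on $U_n$ of the infrared finite parts of planar $\mathcal N=4$ amplitudes lie in $\Sigma_n$. This requires the cancellation of singularities like those in Example 2.3, for which [22] gives evidence. One approach is to show that the $\bar Q$-equation of [8] preserves the condition (6). By Theorem 1.1, the conjecture would confine the singularities of the hexagon and the heptagon to the cluster variables at all loop orders.

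2. **The octagon alphabet.** Our proof does not enumerate the components of $\Sigma_8$. Equation (6) makes this a finite elimination problem. It would be interesting to compare its solution with the tropical alphabets of [1, 13, 19], and to decide whether square roots other than the two four-mass boxes occur.

3. **More particles.** Is $\Sigma_n$ the closure of $\mathcal L_n$ for every $n$? For $n\ge9$ the cluster algebra has infinite mutation type. A classification of its affine lines with the degree bounds of Theorem 4.1 would identify the singularities that lie beyond cluster variables and square roots.
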